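\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title[A short proof of the estimates for Dunkl Riesz transforms]{A short proof of the dimension-free $L^p$ estimates for vectors of Dunkl Riesz transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hejna's dimension-free $L^p$ estimates for the vector of Riesz transforms in the rational Dunkl setting, for all $1<p<\infty$ and with smaller constants. The idea is to use one positive harmonic function to majorize both functions in the dual pairing. The Bellman function is then a smooth sum of two terms, and its convexity follows by completing a square.
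\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a root system in $\RN$, with reflections $\sigma_\alpha$, reflection group $G$, and multiplicity function $k\geq 0$. Dunkl~\cite{D1} attached to these data the commuting operators
\begin{equation}\label{eq:T}
T_jf(\x)=\partial_jf(\x)+\sum_{\alpha\in R}\frac{k(\alpha)}{2}\,\alpha_j\,\frac{f(\x)-f(\sigma_\alpha\x)}{\langle\alpha,\x\rangle},\qquad 1\leq j\leq N.
\end{equation}
They come with a measure $dw$ and a unitary transform $\cF$ of $L^2(dw)$, which for $k\equiv0$ are the Lebesgue measure and the Fourier transform (see Section~\ref{sec:Dunkl}). We write $\|\cdot\|_p$ for the norm of $L^p(dw)$, and we put
\[
K=\sum_{\alpha\in R}k(\alpha),\qquad \frac1p+\frac1q=1,\qquad p^*=\max(p,q).
\]

\begin{definition}
For $f\in L^2(dw)$, the \emph{Riesz transforms} $R_jf$ and the length $\mathcal Rf$ of their vector are given by
\[
\cF(R_jf)(\xi)=-i\frac{\xi_j}{|\xi|}\cF f(\xi),\qquad \mathcal Rf=\Big(\sum_{j=1}^N|R_jf|^2\Big)^{1/2}.
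\]
When $N=1$, the operator $\mathcal H=R_1$ is the \emph{Dunkl Hilbert transform}.
\end{definition}

These operators go back to Thangavelu and Xu~\cite{TX}, and Amri and Sifi~\cite{AS} proved that they are bounded on $L^p(dw)$ for $1<p<\infty$. For $k\equiv0$, Stein~\cite{Stein} showed that the norm of $\mathcal R$ is bounded independently of $N$, and it is known to be $O(p^*-1)$ (see~\cite{BW}). Hejna~\cite{H} extended this to the Dunkl setting. Her main theorem is the estimate
\begin{equation}\label{eq:Hejna}
\|\mathcal Rf\|_p\leq144(p^*-1)(K+2^7)\|f\|_p,\qquad 1<p<\infty,
\end{equation}
together with the constant $144(p^*-1)$ for $G$-invariant $f$. She also bounded the norm of $\mathcal H$ by $1440(p^*-1)$.

Our purpose is to give a short proof of these results. We obtain them in the following form, which contains~\eqref{eq:Hejna} because $\sqrt{1+5K}\leq K+3$.

\begin{theorem}\label{teo:main}
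Let $1<p<\infty$. The Riesz transforms extend continuously from $L^2(dw)\cap L^p(dw)$ to $L^p(dw)$, and every complex-valued $f\in L^p(dw)$ satisfies
\begin{equation}\label{eq:m1}
\|\mathcal Rf\|_p\leq128(p^*-1)\sqrt{1+5K}\,\|f\|_p.
\end{equation}
If $f$ is $G$-invariant, then
\begin{equation}\label{eq:m2}
\|\mathcal Rf\|_p\leq32(p^*-1)\|f\|_p.
\end{equation}
\end{theorem}

\begin{theorem}\label{teo:main2}
Let $N=1$ and $1<p<\infty$. Then $\|\mathcal Hf\|_p\leq64(p^*-1)\|f\|_p$ for every $f\in L^p(dw)$.
\end{theorem}

Two other methods have recently been applied to this problem.
\begin{itemize}
\item D'Emilio and Wick~\cite{DW} use the stochastic calculus of the Dunkl process and Burkholder's function. They obtain a constant at most $2(p-1)\sqrt{1+K}$ for $p\geq2$, the constant $2(p^*-1)$ for $G$-invariant functions, and $4(p^*-1)$ for $N=1$. These constants are better than ours, but their argument does not give the vector estimate for general $f$ when $p<2$.
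\item Mukherjee~\cite{M} adapts the obstacle method of Ouyang, Spector, and Stockdale~\cite{OSS} to prove a weak type $(1,1)$ estimate, and interpolates to $1<p\leq2$. For general $f$ his constant depends on the number of roots with $k(\alpha)>0$, which is not controlled by $K$.
\end{itemize}
To our knowledge, the growth $\sqrt K$ in~\eqref{eq:m1} is new for $p<2$. In that range some growth in $K$ is unavoidable (see Remark~\ref{rem:sharp}).

Let us describe the proof. As in~\cite{H}, we follow the scheme of Dragi\v{c}evi\'c and Volberg~\cite{DV} (see also~\cite{CD}): the Riesz transforms of $f$ are paired with a vector $\g\in L^q(dw)$, and the pairing is estimated by the Laplacian of a convex function of Poisson integrals. The usual choice is the Nazarov--Treil function~\cite{NT} of $(P_tf,P_t\g)$. It is given by different formulas in two regions and is not $C^2$. Its Hessian must therefore be estimated in each region, and a mollification must be carried through the reflection terms and removed at the end.

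We introduce instead a single function $h$ such that
\[
h^r\geq|f|^p+|\g|^q,\qquad r=\min(p,q),
\]
and treat the pairs $(P_th,P_tf)$ and $(P_th,P_t\g)$ separately. By Jensen's inequality each pair stays in a convex region, on which a smooth function with two terms suffices. There is then nothing to mollify, and no pointwise bound for the Poisson kernel is needed. The freedom in the choice of $h$ also takes care of the reflections. They produce the ratios $P_th(\sigma_\alpha\x)/P_th(\x)$, and Rubio de Francia's iteration~\cite{RdF} gives an $h$ for which the average of these ratios is at most $2$. The resulting argument is the same for $p<2$ and for $p\geq2$.

The new ingredient is this use of the majorant. The function~\eqref{eq:B} is modelled on one branch of the Nazarov--Treil function. The chain rule~\eqref{eq:chain} and the use of Taylor's formula for its last term are taken from~\cite{H}, Proposition~\ref{prop:dual} and Lemma~\ref{lem:Green} are versions of classical facts, and the parity argument of Section~\ref{sec:one} is from~\cite{DW}. All of these are proved below. We quote only the basic facts of Section~\ref{sec:Dunkl} and Subsection~\ref{sec:Poisson}, and we do not use the theorem of Amri and Sifi.

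\section{Basic facts of the Dunkl theory}\label{sec:Dunkl}

The material of this section can be found in~\cite{D1,D2,dJ} and in the survey~\cite{R}. All Euclidean norms are denoted by $|\cdot|$.

A (normalized) root system is a finite set $R\subset\RN$ such that $|\alpha|^2=2$, $R\cap\mathbb R\alpha=\{\pm\alpha\}$, and $\sigma_\alpha R=R$ for each $\alpha\in R$, where $\sigma_\alpha\x=\x-\langle\alpha,\x\rangle\alpha$. The reflections $\sigma_\alpha$ generate the group $G$. The function $k:R\to[0,\infty)$ is $G$-invariant, and hence so is the measure
\[
dw(\x)=\prod_{\alpha\in R}|\langle\alpha,\x\rangle|^{k(\alpha)}\,d\x.
\]
We use the abbreviations
\[
u_\alpha(\x)=u(\sigma_\alpha\x),\qquad \rho_\alpha u(\x)=\frac{u(\x)-u_\alpha(\x)}{\langle\alpha,\x\rangle},\qquad \nabla_ku=(T_1u,\dots,T_Nu).
\]
Formulas with $\langle\alpha,\x\rangle$ in a denominator are meant off the hyperplanes $\alpha^\perp$, which are null sets. By~\eqref{eq:T},
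\begin{equation}\label{eq:grad}
|\nabla_ku|\leq|\nabla u|+\sum_{\alpha\in R}\frac{k(\alpha)}{\sqrt2}|\rho_\alpha u|.
\end{equation}

The Dunkl kernel $E(i\xi,\x)$, $\xi,\x\in\RN$, is the analytic solution of the system $T_{j,\x}E(i\xi,\x)=i\xi_jE(i\xi,\x)$ with $E(i\xi,0)=1$. It satisfies $|\partial_\x^\beta E(i\xi,\x)|\leq|\xi|^{|\beta|}$ for every multi-index $\beta$. The Dunkl transform
\[
\cF f(\xi)=c_k^{-1}\int_{\RN}E(-i\xi,\x)f(\x)\,dw(\x),\qquad c_k=\int_{\RN}e^{-|\x|^2/2}\,dw(\x),
\]
extends to a unitary operator on $L^2(dw)$, whose inverse has the kernel $c_k^{-1}E(i\xi,\x)$. It maps even functions to even ones and odd functions to odd ones.

\subsection{Dunkl Laplacian}
The operator $\Delta_k=\sum_jT_j^2$ preserves $C^\infty(\RN)$ and $C_c^\infty(\RN)$, and has the explicit form
\begin{equation}\label{eq:Lap}
\Delta_ku=\Delta u+\sum_{\alpha\in R}k(\alpha)\Big(\frac{\langle\alpha,\nabla u\rangle}{\langle\alpha,\x\rangle}+\frac{u_\alpha-u}{\langle\alpha,\x\rangle^2}\Big).
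\end{equation}
It is symmetric in the sense that
\begin{equation}\label{eq:sym}
\int_{\RN}\Phi\,\Delta_ku\,dw=\int_{\RN}u\,\Delta_k\Phi\,dw,\qquad \Phi\in C_c^\infty(\RN),\ u\in C^\infty(\RN).
\end{equation}
On $\RN\times(0,\infty)$ we put $\cL=\partial_t^2+\Delta_k$. Gradients and reflections always act in the variable $\x$, and all these operators act on vector-valued functions componentwise.

\section{Dunkl Poisson semigroup and the dual form of the Riesz transforms}

\subsection{Dunkl Poisson semigroup}\label{sec:Poisson}
For $f\in L^2(dw)$ and $t>0$ let
\begin{equation}\label{eq:P}
P_tf(\x)=c_k^{-1}\int_{\RN}e^{-t|\xi|}E(i\xi,\x)\cF f(\xi)\,dw(\xi).
\end{equation}
Differentiation under the integral sign shows that $P_tf(\x)$ is smooth on $\RN\times(0,\infty)$ and that $\cL P_tf=0$. We shall use the Markov property of $P_t$ (see~\cite[Section 5]{RV}): one has $P_tf(\x)=\int p_t(\x,\y)f(\y)\,dw(\y)$, where
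\begin{equation}\label{eq:Markov}
p_t(\x,\y)=p_t(\y,\x)=p_t(\sigma_\alpha\x,\sigma_\alpha\y)>0,\qquad\int_{\RN}p_t(\x,\y)\,dw(\y)=1.
\end{equation}
In particular, $P_t$ commutes with the reflections, obeys Jensen's inequality, and does not increase any $L^p(dw)$ norm, $1\leq p\leq\infty$.

\subsection{The dual form of the Riesz transforms}

\begin{proposition}\label{prop:dual}
If $f\in L^2(dw)$ and $\g=(g_1,\dots,g_N)\in L^2(dw;\mathbb C^N)$, then
\[
\Big|\sum_{j=1}^N\int_{\RN}R_jf\,\overline{g_j}\,dw\Big|\leq4\int_0^\infty\!\!\int_{\RN}t\,|\nabla_kP_tf|\,|\partial_tP_t\g|\,dw\,dt.
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:P}, the Dunkl transforms of $T_jP_tf$ and $\partial_tP_tg_j$ are $i\xi_je^{-t|\xi|}\cF f$ and $-|\xi|e^{-t|\xi|}\cF g_j$. Since $\cF$ is unitary and $4\int_0^\infty te^{-2t|\xi|}\,dt=|\xi|^{-2}$,
\[
4\int_0^\infty t\int_{\RN}T_jP_tf\;\overline{\partial_tP_tg_j}\,dw\,dt
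=\int_{\RN}\frac{-i\xi_j}{|\xi|}\,\cF f\;\overline{\cF g_j}\,dw
=\int_{\RN}R_jf\,\overline{g_j}\,dw.
\]
Now sum over $j$ and apply the Cauchy--Schwarz inequality in $\mathbb C^N$.
\end{proof}

\section{Bellman function}\label{sec:Bellman}

\begin{definition}
Let $1<r\leq2$, $r-1\leq\theta\leq1$, and $m\in\mathbb N$. Put $s=r-2\theta$, so that $|s|\leq1$. For $(\eta,\zeta)\in(0,\infty)\times\mathbb R^m$ we define
\begin{equation}\label{eq:B}
B(\eta,\zeta)=\eta^s|\zeta|^2+\frac{4}{r(r-1)}\,\eta^r,
\end{equation}
and we let $D=\{(\eta,\zeta):\eta>0,\ |\zeta|\leq\eta^\theta\}$.
\end{definition}

The function $B$ is smooth. The set $D$ is convex, because $\eta\mapsto\eta^\theta$ is concave.

\begin{lemma}\label{lem:B}
For $(\eta,\zeta)\in D$ and $\omega=(\omega_1,\omega_2)\in\mathbb R\times\mathbb R^m$ we have
\[
0\leq B(\eta,\zeta)\leq\frac{4}{r-1}\,\eta^r,\qquad\langle\Hess B(\eta,\zeta)\omega,\omega\rangle\geq\eta^s|\omega_2|^2.
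\]
\end{lemma}

\begin{proof}
On $D$ we have $\eta^s|\zeta|^2\leq\eta^r$. This gives the first claim, since $r-1+4/r\leq4$. The Hessian form equals
\begin{align*}
&2\eta^s|\omega_2|^2+4s\eta^{s-1}\omega_1\langle\zeta,\omega_2\rangle+\big(s(s-1)\eta^s|\zeta|^2+4\eta^r\big)\frac{\omega_1^2}{\eta^2}\\
&\qquad=\eta^s|\omega_2|^2+\eta^s\Big|\omega_2+\frac{2s\omega_1}{\eta}\zeta\Big|^2+\big(4\eta^r-(3s^2+s)\eta^s|\zeta|^2\big)\frac{\omega_1^2}{\eta^2},
\end{align*}
and the last term is nonnegative because $3s^2+s\leq4$.
\end{proof}

\subsection{Dunkl Laplacian of the Bellman function}

\begin{proposition}\label{prop:lower}
Let $h\in L^2(dw)$ be nonnegative and nonzero, and let $F\in L^2(dw;\mathbb R^m)$ satisfy $|F|\leq h^\theta$. Put $H=P_th$ and $U=P_tF$. Then $(H,U)$ takes values in $D$, the function $b=B(H,U)$ is smooth on $\RN\times(0,\infty)$, and
\begin{equation}\label{eq:lower}
\cL b\geq H^s\Big(|\partial_tU|^2+|\nabla U|^2+\sum_{\alpha\in R}\frac{k(\alpha)H}{3(H+H_\alpha)}\,|\rho_\alpha U|^2\Big).
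\end{equation}
\end{proposition}

\begin{proof}
By~\eqref{eq:Markov} and Jensen's inequality, $H>0$ and $|U|\leq P_t(h^\theta)\leq H^\theta$. Thus $Z=(H,U)$ takes values in $D$, and $b$ is smooth. Write $\partial_0=\partial_t$. Formula~\eqref{eq:Lap} and the chain rule give
\begin{equation}\label{eq:chain}
\begin{split}
\cL b={}&\langle\nabla B(Z),\cL Z\rangle+\sum_{j=0}^N\langle\Hess B(Z)\partial_jZ,\partial_jZ\rangle\\
&+\sum_{\alpha\in R}k(\alpha)\,\frac{B(Z_\alpha)-B(Z)-\langle\nabla B(Z),Z_\alpha-Z\rangle}{\langle\alpha,\x\rangle^2}.
\end{split}
\end{equation}
The first term vanishes. By Lemma~\ref{lem:B}, the second is at least $H^s(|\partial_tU|^2+|\nabla U|^2)$. The segment from $Z$ to $Z_\alpha$ lies in $D$, so by Taylor's formula and the same lemma the numerator in the third term is at least
\[
H^s|U_\alpha-U|^2\int_0^1(1-\lambda)\,z(\lambda)^s\,d\lambda,\qquad\text{where }z(\lambda)=1-\lambda+\lambda\frac{H_\alpha}{H}.
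\]
We have $z\geq1-\lambda$ and $1/z\geq H/(H+H_\alpha)$. Since $|s|\leq1$, it follows that
\[
z^s\geq\min(z,1/z)\geq(1-\lambda)\frac{H}{H+H_\alpha}.
\]
As $\int_0^1(1-\lambda)^2\,d\lambda=1/3$, we obtain~\eqref{eq:lower}.
\end{proof}

\section{Proof of Theorem~\ref{teo:main}}

\subsection{Upper estimate of the integral of \texorpdfstring{$\cL b$}{Lb}}

\begin{lemma}\label{lem:Green}
Let $b$ be smooth on $\RN\times(0,\infty)$. Suppose that $b\geq0$, $\cL b\geq0$, and $\int b(\x,t)\,dw(\x)\leq M$ for all $t>0$. Then
\[
\int_0^\infty\!\!\int_{\RN}t\,\cL b\,dw\,dt\leq M.
\]
\end{lemma}

\begin{proof}
For $0<\varepsilon<1$ let $\nu_\varepsilon(t)$ be the positive part of $\min(t-\varepsilon,\varepsilon^{-1}-\varepsilon t)$. Its graph is a triangle over $[\varepsilon,\varepsilon^{-2}]$, with slopes $1$ and $-\varepsilon$ and apex at some point $t_\varepsilon$. Integration by parts gives
\[
\int_0^\infty\nu_\varepsilon(t)\,\partial_t^2b(\x,t)\,dt=b(\x,\varepsilon)-(1+\varepsilon)b(\x,t_\varepsilon)+\varepsilon b(\x,\varepsilon^{-2}).
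\]
Take $\Phi\in C_c^\infty(\RN)$ with $0\leq\Phi\leq1$ and $\Phi(0)=1$, and put $\Phi_n(\x)=\Phi(\x/n)$. By~\eqref{eq:Lap}, $\|\Delta_k\Phi_n\|_\infty=n^{-2}\|\Delta_k\Phi\|_\infty$. Hence the last display and~\eqref{eq:sym} yield
\[
\int_0^\infty\!\!\int_{\RN}\nu_\varepsilon\Phi_n\,\cL b\,dw\,dt\leq(1+\varepsilon)M+\frac{M\|\Delta_k\Phi\|_\infty}{n^2}\int_0^\infty\nu_\varepsilon\,dt.
\]
Let $n\to\infty$ and then $\varepsilon\to0$. Since $\Phi_n\to1$ and $\nu_\varepsilon(t)\to t$ pointwise, Fatou's lemma completes the proof.
\end{proof}

\begin{corollary}\label{cor:upper}
If $h\in L^r(dw)$ in Proposition~\ref{prop:lower}, then
\[
\int_0^\infty\!\!\int_{\RN}t\,\cL b\,dw\,dt\leq\frac{4}{r-1}\|h\|_r^r.
\]
\end{corollary}

\begin{proof}
Lemma~\ref{lem:Green} applies, because $\cL b\geq0$, $0\leq b\leq\frac4{r-1}(P_th)^r$, and $\|P_th\|_r\leq\|h\|_r$.
\end{proof}

\subsection{Choice of the majorant}

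\begin{proof}[Proof of Theorem~\ref{teo:main}]
It suffices to consider bounded $f$ with bounded support. Indeed, the restrictions of $f$ to the sets $\{|\x|\leq n,\ |f|\leq n\}$ converge to $f$ in $L^p(dw)$, also in $L^2(dw)$ if $f\in L^2(dw)$, and they are $G$-invariant if $f$ is. By duality, we must then estimate
\[
J=\Big|\sum_{j=1}^N\int_{\RN}R_jf\,\overline{g_j}\,dw\Big|,
\]
where $\g$ is also bounded with bounded support, and $\|f\|_p=\|\g\|_q=1$. Put
\[
r=\min(p,q),\qquad\varphi=(|f|^p+|\g|^q)^{1/r},
\]
so that $1/(r-1)=p^*-1$ and $\|\varphi\|_r^r=2$.

Let $h\in L^r(dw)\cap L^2(dw)$ be any function with $h\geq\varphi$, and let $H=P_th$. Then $|f|\leq h^{r/p}$ and $|\g|\leq h^{r/q}$, and $\{r/p,r/q\}=\{1,r-1\}$. Identifying $\mathbb C$ with $\mathbb R^2$, we apply Proposition~\ref{prop:lower} to $F=f$ with $\theta=r/p$, and to $F=\g$ with $\theta=r/q$. Call the resulting functions $b_1$ and $b_2$. The two exponents of $H$ are opposite: they are $s=r-2r/p$ and $r-2r/q=-s$. In particular,
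\begin{equation}\label{eq:g}
H^{-s}|\partial_tP_t\g|^2\leq\cL b_2.
\end{equation}
We shall choose $h$ so that, for some constant $\Lambda$,
\begin{equation}\label{eq:f}
H^{s}|\nabla_kP_tf|^2\leq\Lambda\,\cL b_1.
\end{equation}
The weights cancel in the product of~\eqref{eq:g} and~\eqref{eq:f}. Therefore Proposition~\ref{prop:dual}, the Cauchy--Schwarz inequality, and Corollary~\ref{cor:upper} give
\begin{equation}\label{eq:J}
J\leq4\sqrt\Lambda\int_0^\infty\!\!\int_{\RN}t\,\sqrt{\cL b_1\,\cL b_2}\;dw\,dt\leq16(p^*-1)\sqrt\Lambda\,\|h\|_r^r.
\end{equation}

\smallskip\noindent
\textbf{Case 1: $f$ is $G$-invariant, or $K=0$.} Take $h=\varphi$. Here $\nabla_kP_tf=\nabla P_tf$, so~\eqref{eq:lower} gives~\eqref{eq:f} with $\Lambda=1$. Thus $J\leq32(p^*-1)$. This proves~\eqref{eq:m2}, and also~\eqref{eq:m1} for $K=0$.

\smallskip\noindent
\textbf{Case 2: $f$ is arbitrary and $K>0$.} The positive operator $Su=K^{-1}\sum_{\alpha\in R}k(\alpha)u_\alpha$ is a contraction on $L^r(dw)$ and on $L^2(dw)$, and it commutes with $P_t$. Take
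\[
h=\sum_{n=0}^\infty2^{-n}S^n\varphi.
\]
Then $h\geq\varphi$, $\|h\|_r^r\leq2^{r}\|\varphi\|_r^r\leq8$, and $Sh=2(h-\varphi)\leq2h$. Consequently $SH\leq2H$. By~\eqref{eq:grad}, the Cauchy--Schwarz inequality, and~\eqref{eq:lower},
\begin{align*}
H^s|\nabla_kP_tf|^2&\leq\Big(1+\sum_{\alpha\in R}\frac{k(\alpha)}2\cdot\frac{3(H+H_\alpha)}{H}\Big)\cL b_1\\
&=\Big(1+\frac{3K}{2}\Big(1+\frac{SH}{H}\Big)\Big)\cL b_1\leq(1+5K)\,\cL b_1.
\end{align*}
Now~\eqref{eq:J} gives $J\leq128(p^*-1)\sqrt{1+5K}$, which proves~\eqref{eq:m1}.
\end{proof}

\begin{remark}\label{rem:sharp}
No power of $K$ smaller than $1/2$ can serve in~\eqref{eq:m1} for all $p$. To see this, we adapt Lamberton's example on the discrete cube (see~\cite{LP,DIPV}). Let $R=\{\pm\sqrt2e_j:1\leq j\leq N\}$ and $k\equiv1$, so that $K=2N$ and $dw=\prod_j2x_j^2\,dx_j$. Fix $\psi\in C_c^\infty((1,2))$ of norm one in $L^p(2x^2\,dx)$, and put
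\[
\Psi(\x)=\prod_{j=1}^N\psi(x_j),\qquad f=(-\Delta_k)^{1/2}\Psi.
\]
Then $\mathcal Rf=|\nabla_k\Psi|$. Let $\sigma_j$ change the sign of $x_j$. On the cube $\sigma_j((1,2)^N)$ we have $|T_j\Psi|\geq|\Psi\circ\sigma_j|/2$. These $N$ cubes are disjoint, so $\|\mathcal Rf\|_p\geq N^{1/p}/2$. On the other hand, $\|\Delta_k\Psi\|_p\leq CN$ with $C$ independent of $N$, and Taylor's formula gives
\[
tf=\Psi-P_t\Psi-\int_0^t(t-\tau)P_\tau\Delta_k\Psi\,d\tau.
\]
Taking $t=N^{-1/2}$ we get $\|f\|_p\leq(2+C)N^{1/2}$. Hence the norm of $\mathcal R$ on $L^p(dw)$ is at least $c_pK^{1/p-1/2}$, where $c_p>0$ is independent of $N$.
\end{remark}

\section{One-dimensional case}\label{sec:one}

As observed in~\cite{DW}, on the line the estimate for invariant functions implies the general one.

\begin{proof}[Proof of Theorem~\ref{teo:main2}]
Let $f$ and $g$ be bounded with bounded support, and denote even and odd parts by the subscripts $e$ and $o$. The multiplier $-i\operatorname{sgn}\xi$ is odd and purely imaginary, so $\mathcal H$ reverses parity and $\mathcal H^*=-\mathcal H$. Therefore
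\[
\int_{\mathbb R}\mathcal Hf\,\overline g\,dw=\int_{\mathbb R}\mathcal Hf_e\,\overline{g_o}\,dw-\int_{\mathbb R}f_o\,\overline{\mathcal Hg_e}\,dw.
\]
Even functions are $G$-invariant, so~\eqref{eq:m2} applies to $f_e$ in $L^p(dw)$ and to $g_e$ in $L^q(dw)$. Since $q^*=p^*$, and passing to even or odd parts does not increase norms, each integral on the right has modulus at most $32(p^*-1)\|f\|_p\|g\|_q$. The theorem follows by duality and density.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} B. Amri and M. Sifi, \emph{Riesz transforms for Dunkl transform}, Ann. Math. Blaise Pascal \textbf{19} (2012), 247--262.

\bibitem{BW} R. Ba\~nuelos and G. Wang, \emph{Sharp inequalities for martingales with applications to the Beurling--Ahlfors and Riesz transforms}, Duke Math. J. \textbf{80} (1995), 575--600.

\bibitem{CD} A. Carbonaro and O. Dragi\v{c}evi\'c, \emph{Bellman function and linear dimension-free estimates in a theorem of Bakry}, J. Funct. Anal. \textbf{265} (2013), 1085--1104.

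\bibitem{dJ} M. F. E. de Jeu, \emph{The Dunkl transform}, Invent. Math. \textbf{113} (1993), 147--162.

\bibitem{DW} F. D'Emilio and B. D. Wick, \emph{Martingale transforms and compensated Bellman estimates for Dunkl Riesz transforms}, preprint (2026), arXiv:2609.12117.

\bibitem{DIPV} K. Domelevo, P. Ivanisvili, S. Petermichl, and A. Volberg, \emph{Dimension-free bounds for Riesz transforms on the Hamming cube via a Bellman function}, preprint (2026), arXiv:2606.20289.

\bibitem{DV} O. Dragi\v{c}evi\'c and A. Volberg, \emph{Bellman functions and dimensionless estimates of Littlewood--Paley type}, J. Operator Theory \textbf{56} (2006), 167--198.

\bibitem{D1} C. F. Dunkl, \emph{Differential-difference operators associated to reflection groups}, Trans. Amer. Math. Soc. \textbf{311} (1989), 167--183.

\bibitem{D2} C. F. Dunkl, \emph{Hankel transforms associated to finite reflection groups}, Contemp. Math. \textbf{138} (1992), 123--138.

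\bibitem{H} A. Hejna, \emph{Dimension-free $L^p$-estimates for vectors of Riesz transforms in the rational Dunkl setting}, J. Anal. Math. (2023); arXiv:2110.15735.

\bibitem{LP} F. Lust-Piquard, \emph{Riesz transforms associated with the number operator on the Walsh system and the fermions}, J. Funct. Anal. \textbf{155} (1998), 263--285.

\bibitem{M} S. Mukherjee, \emph{Dimension free weak-type endpoint estimates for the vectors of the Dunkl--Riesz transform}, preprint (2026), arXiv:2609.08492.

\bibitem{NT} F. Nazarov and S. Treil, \emph{The hunt for a Bellman function: applications to estimates for singular integral operators and to other classical problems of harmonic analysis}, Algebra i Analiz \textbf{8} (1996), no.~5, 32--162.

\bibitem{OSS} Y. Ouyang, D. Spector, and C. B. Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\mathbb R^n$}, preprint (2026), arXiv:2608.18068.

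\bibitem{R} M. R\"osler, \emph{Dunkl operators: theory and applications}, in: Orthogonal Polynomials and Special Functions, Lecture Notes in Math. \textbf{1817}, Springer, 2003, 93--135.

\bibitem{RV} M. R\"osler and M. Voit, \emph{Markov processes related with Dunkl operators}, Adv. in Appl. Math. \textbf{21} (1998), 575--643.

\bibitem{RdF} J. L. Rubio de Francia, \emph{Factorization theory and $A_p$ weights}, Amer. J. Math. \textbf{106} (1984), 533--547.

\bibitem{Stein} E. M. Stein, \emph{Some results in harmonic analysis in $\mathbb R^n$, for $n\to\infty$}, Bull. Amer. Math. Soc. (N.S.) \textbf{9} (1983), 71--73.

\bibitem{TX} S. Thangavelu and Y. Xu, \emph{Riesz transform and Riesz potentials for Dunkl transform}, J. Comput. Appl. Math. \textbf{199} (2007), 181--195.

\end{thebibliography}

\end{document}
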